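\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\K{\mathcal{K}}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title[Tangle replacements of Legendrian singular links]{Tangle replacements and the classification of Legendrian singular links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much of a Legendrian singular link is remembered by its singular connected sums, that is, by the Legendrian links obtained when its singular points are replaced with tangles. In degree one nothing is lost, and for knots a single sum is a complete invariant. In general, what is lost is exactly the sliding of connected summands through singular points. This produces arbitrarily large families of indistinguishable links on every underlying graph with an edge between two different singular points, and on no other graph. After the edges are doubled, tangle replacement is a complete invariant in every degree. Hence the equivalence of Legendrian singular links is decidable.
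\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A \emph{Legendrian singular link of degree $m$} is an oriented closed Legendrian curve in $(S^3,\xi_{std})$, possibly with several components, which is embedded except for $m$ double points where the two branches span the contact plane. Such curves arise in the theory of finite type invariants \cite{FT,Tc}. An, Bae and Kim \cite{ABK} began their study up to ambient contact isotopy. We call this relation \emph{equivalence} and denote it by $=$.

The main construction of \cite{ABK} is the \emph{singular connected sum} $(L_1,p_1)\otimes(L_2,p_2)$, which substitutes the complement of a neighborhood of $p_2$ for a neighborhood of $p_1$. Thus a choice of Legendrian tangles $T_1,\dots,T_m$ turns a link $L$ with numbered singular points into a nonsingular link $L(T_1,\dots,T_m)$, called a \emph{tangle replacement} of $L$. Our tangles have no singular points, but they may have closed components. The resolutions are the simplest tangle replacements. By \cite[Theorem~1.4]{ABK}, there are two inequivalent links of degree one with the same classical invariants, the same resolutions, and the same invariants derived from the order of the branches. They are told apart by one well-chosen singular connected sum, and the operation is proposed there as a means of classification.

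Later work has provided grid diagrams \cite{AL}, a Chekanov--Eliashberg algebra \cite{AB} and ruling polynomials \cite{ABKa}. Complete invariants are known for topologically planar Legendrian graphs \cite{LO}, and there are partial classifications of Legendrian rational tangles \cite{Sc}. In the smooth category, tangle replacement goes back to Kauffman \cite{Ka}; see also \cite{HK}. As far as we know, it has remained open in every positive degree whether tangle replacements classify Legendrian singular links.

We answer this question in all degrees. In degree one the answer is positive, and the sums need not be adapted to the pair being compared.

\begin{thm}\label{thm:one}
For every $c\ge1$ there are Legendrian singular links $M_0,M_1$ of degree one with the following property. Two Legendrian singular links $L,L'$ of degree one with at most $c$ components are equivalent if and only if
\[
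L\otimes M_0=L'\otimes M_0\quad\text{and}\quad L\otimes M_1=L'\otimes M_1 .
\]
For knots the first equality suffices. For $c\ge2$, no single link of degree one can take the place of the pair $M_0,M_1$.
\end{thm}

In higher degree some information is lost, for a simple reason. A \emph{matching} $\mu$ pairs the incoming with the outgoing half-edges at each singular point, as the strands of a tangle do. Once the tangles are inserted, a connected summand can travel from a half-edge $h$ to the half-edge $\mu(h)$. We call this change of the singular link a \emph{$\mu$-slide}; see Definition~\ref{def:slide}. Nothing else is lost.

\begin{thm}\label{thm:slide}
Let $L,L'$ be Legendrian singular links of degree $m$ with numbered singular points, and let $\mu$ be a matching. Then
\[
L(T_1,\dots,T_m)=L'(T_1,\dots,T_m)
\]
for all tangles $T_1,\dots,T_m$ inducing $\mu$ if and only if $L$ and $L'$ are related by finitely many $\mu$-slides.
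\end{thm}

The \emph{underlying graph} of a link is the abstract oriented graph, possibly with circles, together with the order of the half-edges at each singular point. The next theorem strengthens \cite[Theorem~1.4]{ABK} from two links to arbitrarily many and from resolutions to all tangle replacements. It also gives the exact range in which this is possible.

\begin{thm}\label{thm:dichotomy}
Let $\Gamma$ be the underlying graph of a Legendrian singular link.
\begin{enumerate}
\item If no edge of $\Gamma$ joins two different singular points, then links with underlying graph $\Gamma$ are classified by their tangle replacements.
\item Otherwise, for every $N$ there are $N$ pairwise inequivalent links with underlying graph $\Gamma$ which have the same singular link type, the same classical invariants, and the same tangle replacements, oriented or unoriented.
\end{enumerate}
\end{thm}

In (2) the isotopies between tangle replacements preserve each component, so the resolutions labelled by means of the orders agree as well. In particular, such families of singular knots exist in every degree $m\ge2$.

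The loss can be prevented. Let $L^{(2)}$ be the $8$-valent Legendrian graph obtained by adding a parallel copy of each edge of $L$; see \S\ref{sec:double}.

\begin{thm}\label{thm:complete}
There is a Legendrian tangle $T_*$ with four strands such that two Legendrian singular links $L,L'$ with numbered singular points are equivalent if and only if $L^{(2)}(T_*,\dots,T_*)$ and $L'^{(2)}(T_*,\dots,T_*)$ are equivalent by an isotopy which matches the corresponding closed components of the copies of $T_*$.

Consequently, there is an algorithm which decides from front diagrams whether two Legendrian singular links are equivalent.
\end{thm}

The last assertion uses the algorithm of Dynnikov and Prasolov \cite{DP} for nonsingular links, and extends it to all degrees.

The proofs rest on a cancellation theorem for certain \emph{test tangles}, Theorem~\ref{thm:cancel}. A test tangle contains a Legendrian approximation of the binding of an open book. In \S\ref{sec:test} we use the infinite cyclic cover of the complement of the binding to replace a given contactomorphism with one that fixes a handlebody. In \S\ref{sec:cancel} we cut the complement of this handlebody along discs which meet the link once. The second step adapts the discretization method of Colin \cite{Co}, as used by Etnyre and Honda for connected sums \cite{EH}. Separating surfaces in a cover is an idea familiar from \cite{HKM}, and Legendrian isotopies are lifted to a cover and compressed again in \cite{CS}.

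Two questions remain. The bound $c$ in Theorem~\ref{thm:one} serves only to recognize the closed components of the test tangles, and it is unnecessary if these are labelled. We do not know whether it can be dropped without labels. Nor do we know whether tangles without closed components suffice.

\section{Preliminaries}

All contact structures are co-oriented, and all contact maps preserve co-orientations.

\subsection{Legendrian graphs and tangle replacements}
Write $S^3=\R^3\cup\{\infty\}$, with the contact form $dz+x\,dy-y\,dx$ on $\R^3$. The dilations $\delta_s(x,y,z)=(sx,sy,s^2z)$ extend to contactomorphisms of $S^3$. A \emph{round ball} is a dilate of $\{(x^2+y^2)^2+4z^2\le1\}$. For even $d\ge4$, let $\Theta_d$ consist of $\infty$ and $d$ numbered, equally spaced rays from the origin $\mathbf0$ in the plane $z=0$. In the coordinates of \cite[Appendix~A]{ABK}, the map $(w_1,w_2)\mapsto(w_1,-w_2)$ of $S^3\subset\mathbb C^2$ exchanges $\mathbf0$ and $\infty$ and preserves each ray.

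\begin{defn}
A \emph{Legendrian graph} is a compact set $G\subset S^3$ which is an oriented Legendrian $1$-manifold away from finitely many vertices, such that each vertex $p$ has a \emph{chart}. This is a contactomorphism $\kappa_p$ of $S^3$ with $\kappa_p(\infty)=p$ and $\kappa_p^{-1}(G)=\Theta_d$ near $\infty$.

The graph is \emph{marked} if its vertices are numbered and the half-edges at each vertex are numbered by a chart. Equivalences of marked graphs must preserve these numbers.
\end{defn}

By \cite[\S3.2]{ABK}, a Legendrian singular link is such a graph with $d=4$, and its half-edges have a canonical order. So a marking of it is just a numbering of its singular points. We regard a cycle in a graph as a Legendrian knot by rounding its corners in the standard way \cite{OP}.

Let $B_0$ be a round ball and put $E_0=S^3\setminus\Int B_0$. A \emph{tangle} is a compact oriented Legendrian $1$-manifold $T\subset E_0$ which agrees with $\Theta_d$ near $\partial E_0$. After composing a chart at $p$ with a dilation, we may assume that $\kappa_p(E_0)$ is a small ball meeting $G$ in $\kappa_p(\Theta_d\cap E_0)$. If the orientations fit, we \emph{replace $p$ with $T$} by substituting $\kappa_p(T)$ for this set. For $d=4$ this is the singular connected sum with the closure of $T$. In an \emph{unoriented} replacement we ignore the orientations.

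The result depends only on the marking, because any two charts inducing it are isotopic near $\infty$ through such charts. Indeed, move the vertex to $\mathbf0$ and let $g$ be the transition germ. As $s\to0$, the germs $\delta_s^{-1}g\delta_s$ converge to a map $(x,y,z)\mapsto(A(x,y),z\det A)$. Here $A$ is linear and preserves each ray, and such maps $A$ form a connected group.

\subsection{Tubes, connected sums and slides}
In $(\R^3,\ker(dz-y\,dx))$ the curves
\[
\gamma_s(\theta)=\bigl(\tfrac12\sin2\theta,\ s\,r(\theta)\cos\theta,\ s\,r(\theta)\sin\theta\bigr),\qquad r(\theta)=e^{\frac12\cos2\theta},\quad s>0,
\]
are Legendrian. Let $D$ be a disc bounded by $\gamma_1$ which is a graph over a region of the $yz$-plane and contains the origin $o$ and all $\gamma_s$ with $\frac14\le s\le1$. Let $D'\subset D$ be bounded by $\gamma_{1/2}$. Translating $D$ in the $x$-direction, we obtain the \emph{tube} $D\times\R$. Its second coordinate is denoted by $\tau$, its \emph{core} is the $x$-axis $o\times\R$, and its \emph{side} is $\partial D\times\R$. The slices $D\times\{\tau\}$ are convex, with a single dividing arc $\{y=0\}$. Every compact Legendrian arc is the core of arbitrarily thin embedded tubes $D\times[a,b]$.

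For a function $\rho(\tau)$, let $V_\rho$ be the contact vector field with Hamiltonian $-\rho(\tau)y$. Then $V_\rho-\rho\,\partial_\tau$ is tangent to the characteristic foliations of the slices and vanishes where $y=0$. Hence
\begin{equation}\label{eq:flow}
d\tau(V_\rho)=\rho,\quad\text{and $V_\rho$ is tangent to the core and to the side.}
\end{equation}

A \emph{long graph} $K$ is a Legendrian graph in a tube $D\times[a,b]$ which misses the side and agrees with the core near both ends. If $h$ is an edge or a half-edge of a graph $G$, we obtain $G\#_hK$ by inserting $K$ in a tube around an arc of this edge. By \eqref{eq:flow} we can make the tube as long as we like. The scalings $(x,sy,sz)$ and $(sx,y,sz)$ then shrink $K$ to the core, except in a tiny ball. So $G\#_hK$ is the usual Legendrian connected sum \cite{EH}, and it depends only on the oriented edge and on the closure of $K$. The unknot with $tb=-1$ is the unit, and a stabilization $S_\pm$ is a connected sum with a stabilized unknot.

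\begin{defn}\label{def:slide}
A \emph{matching} $\mu$ of a marked graph pairs the incoming with the outgoing half-edges at each vertex. A \emph{$\mu$-slide} is a replacement
\[
G^0\#_hK\ \longleftrightarrow\ G^0\#_{\mu(h)}K,
\]
where $h$ is a half-edge of $G^0$ and $K$ is a long graph. Some vertices may belong to $K$; all vertices keep their markings.
\end{defn}

If $h$ and $\mu(h)$ are the two ends of one edge of $G^0$, then the slide does not change the equivalence class.

\subsection{Results from contact topology}
We use the following known facts.

\begin{enumerate}
\item[(F1)] Two tight contact structures on a $3$-ball which agree near the boundary are isotopic relative to the boundary. Every contactomorphism of $(S^3,\xi_{std})$ is contact isotopic to the identity \cite{El}.

\item[(F2)] Any two contact embeddings of a round ball in a connected contact manifold differ by a compactly supported contact isotopy \cite[\S2.6]{Ge}.

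\item[(F3)] Suppose that a compact surface has a collar which is ruled by Legendrian circles and is transverse to a contact vector field, as the collar of $D$ is. Then a small perturbation away from a smaller collar makes the surface convex for an extension of this field. A convex disc in a tight manifold has no closed dividing curve. A foliation which is divided by the dividing set of a convex surface, and agrees with its characteristic foliation near the boundary, is realized by an isotopy in an arbitrarily small neighborhood, fixed near the boundary. The characteristic foliation determines the germ of the contact structure \cite{Gi1}, \cite[\S3]{Ho}.

\item[(F4)] Let $(R,\lambda)$ be a compact connected Liouville surface. Two tight contact structures on $R\times[a,b]$ which agree with $\ker(dt+\lambda)$ near the boundary are isotopic relative to the boundary \cite{To}. (After rounding, the boundary is convex with dividing set parallel to $\partial R$. Vertical discs which meet this set twice cut the manifold into a ball.)

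\item[(F5)] A Legendrian unknot in $S^3$ satisfies $tb+|r|\le-1$, and there is only one with $tb=-1$ \cite{EF}. Moreover $tb(K\#K')=tb(K)+tb(K')+1$ and $r(K\#K')=r(K)+r(K')$. A connected sum of prime Legendrian knots of maximal $tb$ determines its summands up to order \cite[\S3]{EH}.
\end{enumerate}

\section{Test tangles}\label{sec:test}

\subsection{Graphs on pages}
We begin with a standard construction.

\begin{lem}\label{lem:page}
Let $\Gamma$ be a finite connected graph with even valences at least four, with a cyclic order at each vertex and with a spanning tree. Let $R$ be the corresponding ribbon surface. There are a Liouville form $\lambda$ on $R$ with skeleton $\Gamma$ and completion $\hat R$, a transverse link $\beta\subset S^3$, and a contact covering
\[
\pi:(\hat R\times\R,\ker(dt+\lambda))\longrightarrow S^3\setminus\beta
\]
with the following properties.
\begin{enumerate}
\item The covering is the infinite cyclic one given by the linking number with $\beta$. Its deck group is generated by $\Phi(x,t)=(\phi(x),t+u(x))$, where $\phi$ has compact support, and $u$ is positive and locally constant outside a compact set.
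\item The map $\pi$ embeds $\Gamma\times\{0\}$ as a Legendrian graph with the given cyclic orders, whose fundamental cycles are unknots with $tb=-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Build $(R,\lambda)$ from one $0$-handle with the form $x\,dy-y\,dx$ for each vertex, and one Weinstein $1$-handle for each edge, attached at equally spaced points. A neighborhood of the tree is a disc. Add the other edges one at a time, each with a positive Dehn twist along its fundamental cycle. This is an iterated positive stabilization of the trivial open book, so it supports $(S^3,\xi_{std})$ \cite{Gi2}.

Represent the monodromy by a compactly supported $\phi$ with $\phi^*\lambda=\lambda-du$ and $u>0$. The construction of the supported contact structure \cite[\S7.3]{Ge} identifies the complement of the binding $\beta$ with $(\hat R\times\R)/\Phi$. Each fundamental cycle is the core of a positive Hopf band. So it is an unknot with page framing $-1$, and this framing is its contact framing.
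\end{proof}

\subsection{Construction}\label{sec:construction}
Fix a vertex of valence $2n$ with a matching. Apply Lemma~\ref{lem:page} to obtain a bouquet $W\subset S^3$ with $n$ loops. We arrange that $W=\Theta_{2n}$ in a round ball $B_1$, that the loops join the matched rays, and that they are oriented so as to fit the given vertex. Put $E_1=S^3\setminus\Int B_1$. We make the following choices in order.

\subsubsection*{The tubes and the set $P$}
Choose disjoint thin tubes $D\times[-2,2]$, one along each loop and oriented by it, which meet $W$ only in their cores. We require that $W\cap E_1$ lie in the cores and that the parts $|\tau|\ge1$ lie in $\Int B_1$. Let $P$ be the union of the sides of the tubes and the part of $E_1$ outside the tubes. It is compact, connected and disjoint from $W$.

\subsubsection*{The handlebodies $X$ and $H$}
Let $Z_\lambda$ be the Liouville field of $\hat R$. The backward flow of the contact vector field $Y=Z_\lambda+t\partial_t$ carries any compact subset of $\hat R\times\R$ into any neighborhood of $W$. Round the corners of $R\times[-1,1]$ and flow backward. This gives a regular neighborhood $X$ of $W$, with $Y$ pointing out of $\partial X$, which is embedded by $\pi$ and misses $P$. We regard $X$ as a subset of both $S^3$ and $\hat R\times\R$, and put $H=S^3\setminus\Int X$. In particular, $\hat R\times\R$ is tight, since its compact subsets embed in $X$. Choose a round ball $B_0\subset\Int X\cap\Int B_1$ which misses the tubes.

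\subsubsection*{The link $\Lambda$}
Let $\Lambda$ be a Legendrian approximation of $\beta$, with a standard neighborhood $N(\Lambda)$ which contains $\beta$ in its interior and misses $X$.

\subsubsection*{The link $Q$}
There are finitely many oriented closed curves in $R$ with the following property:
\begin{itemize}
\item[$(*)$] a diffeomorphism of $R$ which fixes $\partial R$ and preserves their free homotopy classes is isotopic, relative to $\partial R$, to a product of boundary twists.
\end{itemize}
Indeed, take a filling system together with generators of $H_1(R)$. The stabilizer of a filling system is finite modulo boundary twists, by the Alexander method \cite[\S2.3]{FM}. A nontrivial periodic map acts nontrivially on $H_1(R)$, by the Lefschetz formula and $\chi(R)<0$.

Represent these curves by disjoint Legendrian knots $Q_1,\dots,Q_r$ in $\Int X\setminus(B_0\cup W)$. In the same set, let $Q_0$ be a further Legendrian knot which is a band sum of one positive meridian of each loop of $W$ and of each $Q_i$. Thus $Q_0$ bounds a surface in $X\setminus B_0$ which has intersection number $1$ with each of these curves. Put $Q=Q_0\cup\dots\cup Q_r$.

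\begin{defn}
The \emph{test tangle} of the matching is $(W\cap E_0)\cup\Lambda\cup Q$. Its \emph{circles} are the components of $\Lambda\cup Q$.
\end{defn}

For a marked graph $G$ with a matching $\mu$, let $G^\mu$ be the link obtained by replacing each vertex with its test tangle.

\subsection{Lifting to the cyclic cover}
The next proposition shows that preserving the circles is as good as fixing the whole handlebody $H$.

\begin{prop}\label{prop:lift}
Let $C,C'\subset\Int X$ be compact sets with finitely many components, both equal to $W\cup Q$ outside $B_0$ and near $\partial B_0$. Suppose that each component which leaves $B_0$ is a knot, oriented compatibly with $W\cup Q$. Let $f$ be a contactomorphism of $S^3$ with $f(C)=C'$ which preserves each oriented circle of the test tangle. Then some contactomorphism supported in $\Int X$ agrees with $f$ near $C$.
\end{prop}

\begin{proof}
\emph{Step 1: lifting.}
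By the uniqueness of standard neighborhoods, we can change $f$ near $\Lambda$ so that it is the identity on a neighborhood of $\Lambda$. Conjugate $f$ by a contactomorphism supported in $N(\Lambda)$ which moves $\beta$ into this neighborhood. Now $f$ is the identity near $\beta$, and it is unchanged near $C$. So $f$ lifts to a contactomorphism $\tilde f$ of $\hat R\times\R$ commuting with $\Phi$. We choose the lift with $\tilde f(Q_0)=Q_0$.

For each component $c$ of $C$ there is an integer $k(c)$ such that $\tilde f=\Phi^{k(c)}\circ f$ near $c$. Since $Q_0$ bounds in $X$ and $H_2(\hat R\times\R)=0$, linking numbers with $Q_0$ are defined in the cover. They are preserved by $\tilde f$ and vanish for knots outside $X$. Every other component of $C$ or $C'$ which leaves $B_0$ links $Q_0$ positively. Applying this to $\tilde f$ and $\tilde f^{-1}$, we find that
\begin{equation}\label{eq:shift}
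k(c)\ne0\quad\Longrightarrow\quad c\subset\Int B_0\ \text{ and }\ f(c)\subset\Int B_0 .
\end{equation}
In particular, $\tilde f$ preserves each oriented knot $Q_i$.

\emph{Step 2: the ends of $\hat R$.}
On an end we have $\lambda=e^sd\theta$, and $\tilde f$ is a translation in $t$ for large $s$. A Hamiltonian $g(s)$ generates the contact vector field
\[
(g-g')\partial_t+e^{-s}g'\partial_\theta .
\]
Let $\chi(s)$ increase from $0$ to $1$ far out on the end. The flow for $g=\chi$ is a translation in $t$ for large $s$. One full turn of the flow for $g=\chi e^s$ is the identity for large $s$ and induces a boundary twist. Both flows commute with $\Phi$ and are supported away from all translates of $X$. So we are free to compose $\tilde f$ with them.

Using the first flow, we make $\tilde f$ the identity outside $R_1\times\R$ and near its boundary, for a large compact Liouville domain $R_1\subset\hat R$. Then $\tilde f$ induces a homotopy equivalence of $R_1$ fixing $\partial R_1$. It is homotopic relative to the boundary to a diffeomorphism, by the Dehn--Nielsen theorem, and it preserves the classes of the $Q_i$. By $(*)$ it is a product of boundary twists. Using the second flow and enlarging $R_1$, we make it homotopic to the identity relative to $\partial R_1$.

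\emph{Step 3: compact support.}
We claim that on each compact set, $\tilde f$ agrees with a compactly supported contactomorphism. Fix $a>0$ and take $b\gg a$. As $\tilde f$ commutes with $\Phi$, it preserves the ends $t\to\pm\infty$. Let $Z$ be the region between $\tilde f(R_1\times\{a\})$ and $R_1\times\{b\}$. Define a contact embedding $\psi$ near $\partial(R_1\times[a,b])$ by $\tilde f$ near the bottom and by the identity near the rest. It maps this boundary to $\partial Z$.

Choose arcs $\ell_i$ which cut $R_1$ into a disc. By Step~2, the curves $\psi(\partial(\ell_i\times[a,b]))$ are null-homotopic in $R_1\times\R$. The region $Z$ is cut out by $\pi_1$-injective surfaces, so they are null-homotopic in $Z$. By Dehn's lemma they bound disjoint discs in $Z$. Cutting along these discs leaves a region bounded by a sphere, hence a ball. Therefore $\psi$ extends to a diffeomorphism $R_1\times[a,b]\to Z$, and by (F4) to a contactomorphism. The same argument applies to $R_1\times[-b,-a]$. This extends the restriction of $\tilde f$ to $R_1\times[-a,a]$ with compact support, and proves the claim.

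\emph{Step 4: removing the shifts.}
For $j\in\Z$, define germs of embeddings along $C$ by
\[
\iota_j=\Phi^{jk(c)},\qquad \iota'_j=\Phi^{jk(c)}\circ f\qquad\text{near each component }c.
\]
Write $\sim$ for equality up to a compactly supported contactomorphism of $\hat R\times\R$. Since $\tilde f\circ\iota_j=\iota'_{j+1}$, Step~3 gives $\iota_j\sim\iota'_{j+1}$.

Let $j\ne0$. By \eqref{eq:shift}, the germ $\iota_j$ puts the components with $k(c)=\nu\ne0$ in the ball $\Phi^{j\nu}(B_0)$, and leaves the other components in $X$. These balls are disjoint from one another and from $X$. By (F2) they can be moved one at a time, in the complement of $X$ and of the other balls, to any other disjoint positions. So $\iota_i\sim\iota_j$ whenever $i,j\ne0$, and likewise $\iota'_i\sim\iota'_j$. Hence
\[
\iota_0\sim\iota'_1\sim\iota'_2\sim\iota_1\sim\iota_{-1}\sim\iota'_0 .
\]
That is, some compactly supported contactomorphism $F$ agrees with $f$ near $C$.

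\emph{Step 5: compression.}
Cut off $Y$ inside $X$ so that it vanishes near $C\cup C'$. Its backward flow still carries the support of $F$ into $\Int X$. Conjugating $F$ by this flow, we obtain the required map.
\end{proof}

\section{Cancellation of test tangles}\label{sec:cancel}

This section proves the following theorem and deduces Theorem~\ref{thm:slide}.

\begin{thm}\label{thm:cancel}
Let $G,G'$ be marked Legendrian graphs with the same vertices and the same incoming and outgoing half-edges, and let $\mu$ be a matching. Suppose that a contactomorphism $f$ takes $G^\mu$ to $G'^\mu$, and takes each oriented circle of each test tangle to the corresponding one. Then $G$ and $G'$ are related by finitely many $\mu$-slides.
\end{thm}

Each vertex $p$ has its own copy of the model of \S\ref{sec:construction}. We write $P_p$ for its copy of $P$, and so on, and we omit the subscript for the disjoint union over all vertices. Let $\kappa,\kappa':E_0\to S^3$ be the charts used in the replacements. Let $J\subset G^\mu$ and $J'\subset G'^\mu$ be the links which remain when the circles of the test tangles are deleted.

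\begin{lem}\label{lem:anchor}
There is a contactomorphism $f$ with $f(J)=J'$ and $f\kappa=\kappa'$ near $H$.
\end{lem}

\begin{proof}
We treat the vertices one at a time. At $p$, identify both spheres with the model by the charts at $p$. Let $C$ consist of $J$, the link $Q_p$, the circles at the vertices not yet treated, and the handlebodies $\kappa(H_q)$ at the vertices $q$ already treated. Define $C'$ likewise. Proposition~\ref{prop:lift} replaces $f$ by a map which is unchanged near $C$ and satisfies $f\kappa=\kappa'$ near $H_p$.
\end{proof}

\subsection{Frames}
Choose a \emph{level} $\tau_i\in(-1,1)$ in each tube.

\begin{defn}
A \emph{frame} for $J$ is a contact embedding $\psi$ of a neighborhood of the union of $P$ and the slices $D\times\{\tau_i\}$ into $S^3$, such that $\psi=\kappa$ near $P$ and $\psi^{-1}(J)$ is the part of $W$ in the domain. The images of the slices are its \emph{walls}.
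\end{defn}

A frame determines a marked graph $G(\psi)$, as follows. In the $i$th tube take $V_\rho$, where $\rho=\tau_i-\tau$ on $[-1,1]$ and $\rho=0$ near $\pm2$. Extend this contact vector field by cutting it off in a thin outer collar of the side, on which $\psi=\kappa$. Let $\sigma_s$ be the flow. By \eqref{eq:flow}, it preserves $W$ and contracts $D\times[-1,1]$ to the chosen slice. Since $E_1$ lies in the union of $P$ and the sets $D\times(-1,1)$, the set $\sigma_s(E_1)$ lies in the domain of $\psi$ for large $s$. Then $\psi\sigma_s:E_1\to S^3$ is a contact embedding which pulls $J$ back to $W\cap E_1$. At every vertex, remove the image of $W\cap E_1$ from $J$ and insert the image of $\Theta_{2n}\cap E_1$. The result is $G(\psi)$.

A path of such embeddings of $E_1$ gives an ambient contact isotopy of the resulting graphs. So $G(\psi)$ is independent of the choices up to equivalence, and it is constant along paths of frames, even if the levels vary. The construction also makes sense at one vertex at a time, and when $J$ is a graph.

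The embeddings $\kappa$ and $f^{-1}\kappa'$ are frames at all levels, and for them we can let $s$ decrease to $0$. Since $W=\Theta_{2n}$ between $\partial B_0$ and $\partial B_1$, we get, using (F1),
\begin{equation}\label{eq:ends}
G(\kappa)=G,\qquad G(f^{-1}\kappa')=G'.
\end{equation}

\begin{lem}\label{lem:move}
Suppose that two frames $\psi,\psi'$ coincide except in one tube, and that their walls for this tube are disjoint. Then $G(\psi)$ and $G(\psi')$ differ by a $\mu$-slide.
\end{lem}

\begin{proof}
Let the tube belong to the vertex $p$, and let the two levels be $a<b$. The maps $\psi$, $\psi'$ and $\kappa$ define a contact embedding of a neighborhood of $\partial(D\times[a,b])$. The image sphere bounds a ball $Z$ on the side corresponding to $D\times[a,b]$. By (F1), the embedding extends to a contactomorphism $\chi:D\times[a,b]\to Z$.

The connected set $\kappa(P_p)$ meets $\partial Z$ only in the annulus $\kappa(\partial D\times[a,b])$, and near this annulus it misses $\Int Z$. So $\Int Z$ misses $\kappa(P_p)$ and the other walls at $p$. For $q\ne p$, the union of $\kappa(P_q)$ and its walls lies entirely inside or entirely outside $Z$. Restore the vertices $q\ne p$ as above, staying close to these unions, and call the resulting graph $J_*$. Then $K=\chi^{-1}(J_*)$ is a long graph.

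Let $J_*^0$ be obtained from $J_*$ by replacing $K$ with the core. Restricting $\chi$ to the levels $\tau\in[a,b]$ gives a path of frames for $J_*^0$ at $p$. So restoring $p$ in $J^0_*$ gives the same graph $G^0$ at the levels $a$ and $b$.

At the level $a$, the tube $\chi(D\times[a+\epsilon,b-\epsilon])$ surrounds an arc of the edge which leaves $p$ through one member $h$ of the matched pair belonging to our tube. At the level $b$, it surrounds an arc of the edge which enters $p$ through $\mu(h)$. Hence $G(\psi)=G^0\#_hK$ and $G(\psi')=G^0\#_{\mu(h)}K$.
\end{proof}

\subsection{Walls}
A \emph{smooth wall} for a tube is an embedded disc in $S^3$ which agrees near its boundary with $\kappa(D\times\{\tau\})$ for some level $\tau$, has interior disjoint from $\kappa(P)$, and meets $J$ transversely in one point. A \emph{system} consists of disjoint smooth walls, one for each tube. A \emph{move} replaces one wall of a system with a wall disjoint from the whole system.

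\begin{lem}\label{lem:chain}
Any two systems are connected by finitely many moves.
\end{lem}

\begin{proof}
Let $\mathcal A$ and $\mathcal A^*$ be systems. Moving the walls of $\mathcal A$ to parallel copies, we may assume that the two systems have different levels and meet transversely in circles disjoint from $J$. If they are disjoint, we exchange the walls one at a time.

Otherwise, let $\Delta$ be an innermost disc in a wall of $\mathcal A^*$. Its boundary also bounds a disc $\Delta_A$ in a wall $A$ of $\mathcal A$. Each of these two discs meets $J$ at most once, and the sphere $\Delta\cup\Delta_A$ meets $J$ an even number of times. So the two discs meet $J$ equally often. Push $(A\setminus\Delta_A)\cup\Delta$ slightly off $A$, to the side on which $\Delta$ lies. The result is a smooth wall at a nearby level. It is disjoint from $\mathcal A$ and has fewer circles of intersection with $\mathcal A^*$ than $A$ has. The lemma follows by induction.
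\end{proof}

\begin{lem}\label{lem:standard}
After a $C^0$-small isotopy fixed near its boundary, a smooth wall $A$ is the image of a slice under a contact embedding of a neighborhood of this slice, which equals $\kappa$ near the boundary and pulls $J$ back to the oriented core.
\end{lem}

\begin{proof}
The point $A\cap J$ is a positive intersection, since $\partial A$ has linking number $1$ with $J$. Embed a tiny tube around $J$ at this point, and isotope $A$ nearby so that it contains a neighborhood of the disc $D'$ in a slice of this tube.

The rest of $A$ is an annulus disjoint from $J$, with ruled collars at both ends. By (F3) we can perturb this annulus so that all of $A$ is convex. The dividing set has two endpoints on $\partial A$ and no closed curve. So it is one arc, which contains the dividing arc of $D'$. Hence the given embeddings near $D'$ and near $\partial D$ extend to a diffeomorphism $D\to A$ which matches the dividing sets and the signs of their complementary regions. By (F3), a small isotopy of the annulus makes this map preserve the characteristic foliations, and then it extends to the required contact embedding.
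\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cancel}]
Take $f$ as in Lemma~\ref{lem:anchor}. By Lemma~\ref{lem:chain}, the walls of $\kappa$ and those of $f^{-1}\kappa'$ are connected by a finite sequence of moves. Apply Lemma~\ref{lem:standard} once to each intermediate wall, with perturbations so small that disjoint walls remain disjoint. This gives a sequence of frames from $\kappa$ to $f^{-1}\kappa'$, in which consecutive frames satisfy the hypothesis of Lemma~\ref{lem:move}. Together with \eqref{eq:ends}, this proves the theorem.
\end{proof}

\subsection{Forgetting the labels}
We now enlarge the test tangles so that their circles can be recognized from linking numbers.

\begin{lem}\label{lem:labels}
Fix the vertices, a matching $\mu$ and an integer $c$. There are tangles inducing $\mu$ with the following property. If $G$ and $G'$ each have at most $c$ edges and vertex-free components in total, and their replacements by these tangles are equivalent, then the hypothesis of Theorem~\ref{thm:cancel} holds.
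\end{lem}

\begin{proof}
Add a push-off of $Q_0$ to each test tangle as one more circle. A component of $J$ now has nonzero linking number with at least two circles if it passes through a vertex, and with none otherwise. Number all the circles $1,\dots,l$, and choose $N>c+l$. Attach $jN$ small Legendrian meridians to the $j$th circle.

The number of components having nonzero linking number with the $j$th circle lies in $[jN,(j+1)N)$. For a component which is not a circle, this number is less than $N$. So an equivalence preserves each circle. Among the other components, the added meridians are those which link exactly one circle, so the equivalence preserves their union. It remains to delete the meridians and the push-offs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slide}]
Replace the vertices of $G^0\#_hK$ and $G^0\#_{\mu(h)}K$ with tangles inducing $\mu$. Then $G^0$ becomes a link in which $h$ and $\mu(h)$ lie on one component. Both results are connected sums with the same long link along this component, so they are equivalent. The converse follows from Lemma~\ref{lem:labels} and Theorem~\ref{thm:cancel}.
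\end{proof}

\section{Applications}

\subsection{Proof of Theorem~\ref{thm:one}}
Suppose that every edge of $L$ is a loop, and let $\mu$ match the two ends of each loop. If $L=G^0\#_hK$, then the loop through $h$ crosses $K$ without meeting a vertex. So $h$ and $\mu(h)$ are the ends of one edge of $G^0$. Thus $\mu$-slides do not change $L$. With Theorem~\ref{thm:slide}, this proves Theorem~\ref{thm:dichotomy}(1).

In degree one every edge is a loop, and there are two matchings: that of the oriented smoothing and that of a crossing. Let $M_0$ and $M_1$ be the closures of the tangles given by Lemma~\ref{lem:labels} for these matchings and the bound $c+1$. One of the two matchings pairs the ends of each loop of $L$, and for a knot it is the first. For this matching, $L\otimes M_i=L'\otimes M_i$ implies that $L'$ is obtained from $L$ by slides, hence that $L'=L$. The converse is the well-definedness of the sum.

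Finally, let $M$ be any link of degree one. Choose a link $L$ of degree one, consisting of two loops only, whose loops do not follow the matching induced by $M$. It has at most two components, and both loops lie on one component of $L\otimes M$. Let $L_i$ be obtained by a positive stabilization of the $i$th loop. Then $L_1\otimes M=L_2\otimes M$. But the order at the singular point distinguishes the loops, and the first loop has different $tb$ in $L_1$ and $L_2$. So $L_1\ne L_2$.\qed

\subsection{Proof of Theorem~\ref{thm:dichotomy}}
It remains to prove (2). By Etnyre, Ng and V\'ertesi \cite[Theorem~1.1(3)]{ENV}, for every $N$ there is a twist knot type $\K$ with distinct representatives $K_1,\dots,K_N$ of maximal $tb$, all with $(tb,r)=(-3,0)$, such that $S_+K_j$ and $S_-K_j$ do not depend on $j$. The type $\K$ is prime.

We shall choose a link $L$ with underlying graph $\Gamma$ and an edge $e$ so that
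\begin{itemize}
\item[$(**)$] in every tangle replacement of $L$, oriented or not, the component through $e$ also passes through a stabilized edge.
\end{itemize}
Put $L_j=L\#_eK_j$. These links have the same singular link type and the same classical invariants. In any tangle replacement we can slide a stabilization up to $K_j$, exchange $S_\pm K_j$ for $S_\pm K_k$, and slide the stabilization back. So the $L_j$ have the same tangle replacements, by isotopies which preserve each component.

We shall show that, as marked links, at most two of the $L_j$ lie in any one equivalence class. A link of degree $m$ has only $m!$ markings, and $N$ is arbitrary, so this proves the theorem. Let $\Gamma_0$ be a connected component of $\Gamma$ with at least two vertices. The other components may be embedded arbitrarily.

\subsubsection*{Case 1: some vertex $q$ is not a cut point of $\Gamma_0$}
Let $e,e_1,e_2,e_3$ be the edges at $q$; none of them is a loop. Choose a spanning tree which contains $e$ and has $q$ as a leaf, and embed $\Gamma_0$ by Lemma~\ref{lem:page}. The fundamental cycle $c_i$ of $e_i$ contains $e$, and we orient it along $e$. Stabilize $e_1$ positively for the orientation of $c_1$, stabilize $e_2$ negatively for the orientation of $c_2$, and stabilize $e_3$ with either sign. This is $L$. It satisfies $(**)$, because any strand through $e$ continues at $q$ along some $e_i$.

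In $L_j$ we have $c_1=S_+K_j$ and $c_2=S_-K_j$. Call a ball \emph{admissible} if it meets $c_1\cup c_2$ transversely in one arc, which lies in the interior of $e$ and has knot type $\K$. After a $C^0$-small perturbation, the boundary of such a ball $B$ is a standard convex separating sphere in the sense of \cite{EH}. We then call $B$ \emph{standard}. It splits off a Legendrian summand $K_B$ of type $\K$. We show that $K_B=K_j$ for every standard admissible ball. An equivalence of marked links $L_j=L_k$ then forces $K_j=K_k$.

First, $c_i=U_i\#K_B$ for Legendrian unknots $U_1,U_2$. These have equal $tb$ and different rotation numbers, so $tb(U_i)\le-2$ by (F5). Hence $tb(K_B)\ge-3$, and equality holds by maximality. If $B\subset\Int B'$ are standard admissible balls, then $K_{B'}=K_B\#U$ for an unknot $U$. Thus $tb(U)=-1$ and $K_{B'}=K_B$.

It therefore suffices to connect any two admissible balls $B,B'$ by a chain of admissible balls in which consecutive ones are strictly nested; the intermediate balls can then be made standard. Passing to a slightly smaller ball, we may assume that $\partial B$ and $\partial B'$ are transverse and meet away from $c_1\cup c_2$. If these spheres are disjoint, then the balls are nested. Indeed, they do not cover $S^3$, and they cannot be disjoint since $c_1$ is prime.

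Otherwise, some innermost disc $\Delta\subset\partial B'$ meets $e$ at most once. If $\Delta\subset B$, it cuts $B$ into two balls, and one of them is admissible since $\K$ is prime. If not, it cuts the complementary ball into two balls. One of these contains the connected set $(c_1\cup c_2)\setminus\Int e$, and we add the other one to $B$. The enlarged ball meets $c_1\cup c_2$ in an arc of $e$. The knot type of this arc has $\K$ as a summand and is a summand of $\K$, so the ball is admissible. In both cases a small push gives an admissible ball which is strictly nested with $B$ and has fewer circles of intersection with $\partial B'$. Induction completes Case~1.

\subsubsection*{Case 2: every vertex is a cut point of $\Gamma_0$}
Let $e$ join two different vertices $p$ and $q$. By parity, deleting a vertex leaves two pieces, each containing two of its half-edges. Let $e'$ be the edge at $q$ lying in the same piece as $e$. Then $\{e,e'\}$ separates $p$ from $q$. The other two half-edges at $q$ lie on a cycle $c_q$, and there is a similar cycle $c_p$ through $p$. These cycles are disjoint and contain neither $e$ nor $e'$.

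Work in a standard neighborhood $J^1S^1$ of the unknot with $tb=-1$. Embed $c_p$ and $c_q$ as the $1$-jets of the constants $0$ and $1$. Embed $e$ as the $1$-jet of a function on a short interval which increases from $0$ to $1$ and has nondegenerate critical points at the ends. The directions of the two cycles can be chosen so as to give the required cyclic orders at $p$ and $q$. Adjust the angles at the vertices, add the remaining edges arbitrarily, and stabilize $e'$. This is $L$. It satisfies $(**)$, because a closed curve which crosses the cut through $e$ must return through $e'$.

Let $H_j=c_p\cup e\cup c_q\subset L_j$, and let $U$ be the $1$-jet of the constant $-1$. Up to Legendrian isotopy in $S^3\setminus H_j$, the knot $U$ is the push-off of $c_p$ along the negative Reeb flow. So if $L_j=L_k$ as marked links, some contactomorphism takes $H_j$ to $H_k$ and preserves $U$. The complement of $U$ is contactomorphic to $J^1S^1$ \cite{DG}, so its universal cover is the standard $\R^3$. Our contactomorphism lifts to this cover.

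Since $c_p$ has linking number $-1$ with $U$, the preimage of $H_j$ is a ladder. Its rails cover $c_p$ and $c_q$, and its rungs cover $e$. Consider a cycle through two consecutive rungs. Without the summands $K_j$, its front in the lifted neighborhood has two cusps and no crossings. Hence this cycle is $K_j\#(-K_j)$, where $-K_j$ is the reverse of $K_j$. It follows, using (F2), that $K_j\#(-K_j)=K_k\#(-K_k)$. By (F5), $K_k=\pm K_j$. This completes Case~2.\qed

\subsection{Doubling the edges}\label{sec:double}
Let $L$ be a marked Legendrian singular link. In a chart at each vertex, add the four rays of $\Theta_8$ which are not in $\Theta_4$. Near either end of an edge $e$, the new ray counterclockwise from $e$ is, in a $1$-jet neighborhood of $e$, the $1$-jet of a positive function. To see this, put the vertex at $\mathbf0$ and $e$ along the positive $x$-axis, and use the coordinates $(x,2y,z+xy)$. The ray $y=x$, $z=0$ becomes the $1$-jet of $x^2$.

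Extend these two germs to a small positive function on the interior of $e$. Its $1$-jet is a new edge $e'$, which we orient opposite to $e$. Adding $e'$ for every edge $e$ gives the marked graph $L^{(2)}$. Components without singular points are not doubled. The choices form a connected set, so $L^{(2)}$ depends only on the equivalence class of $L$. Conversely, $L$ is the subgraph of $L^{(2)}$ determined by the original half-edges.

Let $\mu$ match $e$ with $e'$ at both ends, and let $T_*$ be the test tangle of this matching. It is the same at all vertices.

\begin{lem}\label{lem:rigid}
A $\mu$-slide does not change the equivalence class of $L^{(2)}$.
\end{lem}

\begin{proof}
Write $L^{(2)}=G^0\#_hK$, and let $c=e\cup e'$ be the closed curve through $h$ and $\mu(h)$. It passes through the tube containing $K$. If it meets a vertex there, then $h$ and $\mu(h)$ are the ends of one edge of $G^0$, and we are done.

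Otherwise, $K$ consists of an arc of $c$ and a union $O$ of connected components of $L^{(2)}$. The front of $c$ in the neighborhood of $e$ is a thin lens. After its two corners are rounded, it shrinks along $e$ to a tiny unknot with $tb=-1$, in the complement of $O$. Let $c^0$ be the corresponding curve in $G^0$. It is a connected summand of $c$, so it is also the unknot with $tb=-1$, by (F5). Hence the closure of $K$ is $c^0\#K=c\cup O$, the split union of this unknot and $O$. Therefore both $G^0\#_hK$ and $G^0\#_{\mu(h)}K$ are the split union of $G^0$ and $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
If $L=L'$, then $L^{(2)}=L'^{(2)}$, and the two replacements are equivalent by an isotopy matching the circles. Conversely, given such an isotopy, Theorem~\ref{thm:cancel} and Lemma~\ref{lem:rigid} give $L^{(2)}=L'^{(2)}$ as marked graphs. Passing to the original half-edges, we get $L=L'$.

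A regular front has only finitely many local pictures at a singular point \cite[\S2.2]{ABK}. For each of them, fix once and for all a front of the result of doubling and replacing the vertex with $T_*$. Along the edges, doubling adds a copy shifted vertically. So a front of $L^{(2)}(T_*,\dots,T_*)$, and hence a rectangular diagram of it, can be computed from a front of $L$.

By \cite[Theorem~1.4]{DP}, there is an algorithm which decides from rectangular diagrams whether two oriented Legendrian links with numbered components are equivalent. Run it for all numberings of the singular points, and for all numberings of the components which match the circles. The links $L$ and $L'$ are equivalent if and only if one of these finitely many tests succeeds.
\end{proof}

\end{document}
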